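\documentclass{amsart}
\title[Polynomial Spin Modules for $K(E_{10})$]{Classification of Polynomial Spin Modules for $K(E_{10})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{theorem*}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\CT}{CT}
\begin{document}
\begin{abstract}
The higher spin representations of the Lie algebra $K(E_{10})$ are built from matrix solutions of the Kleinschmidt--Nicolai equations that depend polynomially on a real root. We determine all such solutions: they are completely reducible, and there is exactly one nonzero irreducible solution of each even degree.
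\end{abstract}
\maketitle

\section{Introduction}
Consider a simply-laced Kac--Moody algebra and the Lie algebra $\mathfrak{k}$ of fixed points of its Chevalley involution, denoted $K(E_{10})$ in type $E_{10}$. Supergravity provides two finite dimensional representations of $K(E_{10})$, the spinor module $S$ of dimension $32$ and a module of dimension $320$ (see \cite{BHP} and \cite{DKN}). The first was extended to other types in \cite{HKL}. In \cite{KN1} Kleinschmidt and Nicolai obtained a $\mathfrak{k}$-module $U\otimes S$ from any family of operators $X(\alpha)\in\End(U)$, indexed by real roots, such that
\begin{equation}\label{KN}
\begin{aligned}
X(\alpha)X(\beta)-X(\beta)X(\alpha)&=0&&\text{if }\alpha\cdot\beta=0,\\
X(\alpha)X(\beta)+X(\beta)X(\alpha)&=X(\alpha\pm\beta)&&\text{if }\alpha\cdot\beta=\mp1.
\end{aligned}
\end{equation}
(Their $X$ is half of ours.) Taking $X(\alpha)$ polynomial in $\alpha$, they found two new irreducible modules, of dimensions $1728$ and $7040$.

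In \cite{LK1} and \cite{LK2} Lautenbacher and K\"ohl carry these modules over to other simply-laced types and study their irreducibility. The four modules above, said to have spin $\frac12,\frac32,\frac52$ and $\frac72$, are listed in \cite{LK2} as the known elementary ones. Searches for further polynomial solutions on symmetric tensors, reported in \cite{KN2} and \cite{KNV}, found nothing up to tensor rank $10$. This paper solves the problem of finding all polynomial solutions of (\ref{KN}). No tensor type and no covariance under the orthogonal group is assumed. Solutions that are not polynomial in $\alpha$ are not considered.

Let $\h$ be the complex span of the roots, $\F=\bigoplus_{m\geq0}\F_m$ the twisted Fock space of $\h$, and $U_m$ the quotient of $\F_m$ by its Virasoro descendants. The main result is Theorem \ref{classification}, which has the following form for the $E$ series (other diagrams are covered by Lemma \ref{roots}).

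\begin{theorem*}
Consider the equations (\ref{KN}) in type $E_n$ with $n\geq10$.
\begin{enumerate}
\item[(a)] For each $m\geq0$ the space $U_m$ carries an irreducible polynomial solution of degree $2m$, and
\[\sum_{m\geq0}(\dim U_m)q^m=\prod_{k\geq1}\frac{1-q^{2k}}{(1-q^{2k-1})^n}.\]
\item[(b)] Every finite dimensional polynomial solution is a direct sum of solutions $U_m$ and a solution with $X=0$.
\end{enumerate}
\end{theorem*}

Section 2 replaces the set of real roots by a complex quadric and introduces the category $\cP$ of polynomial solutions on it.

Section 3 is the main step towards part (b). The leading coefficient of $X$ is shown to produce a vector with four simple properties, called a highest vector. The Taylor coefficients of $X$ then give an upper bound for the weight multiplicities of any module generated by such a vector.

Section 4 constructs the modules $U_m$, together with larger modules $\widehat U_m$ that attain this bound. The classification follows in Section 5. Section 6 returns to $\mathfrak{k}$, and proves that there is no irreducible covariant polynomial solution on symmetric tensors beyond spin $\frac72$.

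The passage from a polynomial action to graded relations among its coefficients is used for vector fields on a torus in \cite{B} and \cite{BT}, and Lemma \ref{contraction} is an instance of it. The operators in Section 4 are the twisted vertex operators of \cite{LW} and \cite{FLM}, and the exponential in Lemma \ref{exponential} is modelled on them. The operators $H$ and $K$ of Lemma \ref{heisenberg} are analogues of the transversal and longitudinal operators of \cite{DDF} and \cite{Br}. For the known solutions, the relation between $X(\alpha)$ and reflections is studied in \cite{KN1} and \cite{LK1}.

\section{Preliminaries}
Let $\h$ be a complex vector space of dimension $n\geq6$ with a nondegenerate symmetric bilinear form $\alpha\cdot\beta$. Let $Q=\{\alpha\in\h\mid\alpha\cdot\alpha=2\}$ and $C=\{\lambda\in\h\mid\lambda\cdot\lambda=0\}$. Both varieties are irreducible. Write $r_\alpha$ for the reflection in $\alpha\in Q$, $\partial_\gamma$ for the derivative in direction $\gamma$, and $\{A,B\}=AB+BA$.

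\begin{defn}
A module in category $\cP$ is a finite dimensional space $U$ with a map $X:Q\to\End(U)$ such that
\begin{enumerate}
\item[(P1)] $X$ is polynomial and $X(-\alpha)=X(\alpha)$,
\item[(P2)] $[X(\alpha),X(\beta)]=0$ if $\alpha\cdot\beta=0$,
\item[(P3)] $\{X(\alpha),X(\beta)\}=X(\alpha+\beta)$ if $\alpha\cdot\beta=-1$.
\end{enumerate}
\end{defn}
Submodules and homomorphisms are taken with respect to the operators $X(\alpha)$. The dual space $U^*$ with the transposed operators is again in $\cP$.

\begin{lem}\label{roots}
Let $(a_{ij})$ be an invertible simply-laced generalized Cartan matrix of size $n\geq6$, whose diagram is connected, is not of finite type, and is not a complete graph. Let $\h$ be spanned by the simple roots, with $\alpha_i\cdot\alpha_j=a_{ij}$. Then the finite dimensional polynomial solutions of (\ref{KN}) are exactly the restrictions to real roots of the modules in $\cP$.
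\end{lem}
\begin{proof}
By \cite{BH}, an infinite irreducible Coxeter group with nondegenerate Tits form is Zariski dense in the orthogonal group of that form. By Witt's theorem, the pairs in $Q\times Q$ with a given product $0$, $1$ or $-1$ form one $O(\h)$-orbit. Each of these orbits contains a pair of real roots, so a polynomial solution satisfies (\ref{KN}) on all of $Q$. Exchanging $\alpha$ and $\beta$ in the case $\alpha\cdot\beta=1$ shows that it is even. The converse is clear.
\end{proof}
The real roots are Zariski dense in $Q$, so submodules and homomorphisms are the same in both settings. The lemma applies to $E_n$ for all $n\geq10$.

The \emph{degree} of a nonzero vector-valued polynomial function on $Q$ is the least degree $d$ of a polynomial on $\h$ that represents it. The degree $d$ part of such a representative, restricted to $C$, is the \emph{leading form} of the function. It is independent of the representative. It is nonzero, since otherwise a factor $\alpha\cdot\alpha$ could be replaced by $2$.

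\begin{lem}\label{quadric}
The following hold whenever $\dim\h\geq4$.
\begin{enumerate}
\item[(a)] Let $\alpha\in Q$, and let $Z\subset Q$ be a Zariski closed set that contains all $\beta\in Q$ with $\alpha\cdot\beta=-1$. Suppose $\beta+\gamma\in Z$ whenever $\beta,\gamma\in Z$ and $\beta\cdot\gamma=-1$. Then $Z=Q$.
\item[(b)] A polynomial function $y$ on $Q$ with $y(\beta+\gamma)=y(\beta)+y(\gamma)$ for $\beta\cdot\gamma=-1$ is linear.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Replace $\alpha$ by $-\alpha$ and let $Q_j=\{\beta\in Q\mid\alpha\cdot\beta=j\}$, so that $Q_1\subset Z$. For $\beta\in Q_j$ with $j\geq2$ there is $\gamma\in Q$ with $\gamma\cdot\alpha=\gamma\cdot\beta=1$. For $j>2$ this holds because $\alpha$ and $\beta$ span a nondegenerate plane. For $j=2$ the vector $\beta-\alpha$ is null and orthogonal to $\alpha$, and one may take $\gamma=\frac12\alpha+\eta$ with $\eta\perp\alpha,\beta$ and $\eta\cdot\eta=\frac32$. Now $\beta-\gamma\in Q_{j-1}$ and $(\beta-\gamma)\cdot\gamma=-1$, so $Q_j\subset Z$ by induction. The union of these hypersurfaces is dense in $Q$.

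(b) Suppose $y\neq0$ has degree $d$, and choose $\lambda\in C$ where its leading form is nonzero. Take $\beta,\gamma\in Q$ orthogonal to $\lambda$ with $\beta\cdot\gamma=-1$. The terms of degree $d$ in
\[y(\beta+s\lambda)+y(\gamma+t\lambda)=y(\beta+\gamma+(s+t)\lambda)\]
give $s^d+t^d=(s+t)^d$, so $d=1$. The constant term of $y$ is then additive, hence zero.
\end{proof}

Fix $\delta,\delta'\in C$ with $\delta\cdot\delta'=1$. Let $\h'$ be the orthogonal complement of their span and $Q'=Q\cap\h'$. Since $n\geq6$, Lemma \ref{quadric} also applies to $Q'$. Define $\beta\wedge\gamma\in\so(\h)$ by $(\beta\wedge\gamma)\eta=(\beta\cdot\eta)\gamma-(\gamma\cdot\eta)\beta$, and for $\beta\in Q'$ put
\[N^+_\beta=\beta\wedge\delta,\qquad N^-_\beta=\beta\wedge\delta',\qquad h=\delta'\wedge\delta.\]
Then $h\delta=\delta$, $h\delta'=-\delta'$ and $[N^+_\beta,N^-_\beta]=-2h$. The points of $Q$ near $Q'$ have the form $\rho(\beta,\sigma,\tau)=\sqrt{1-\sigma\tau}\,\beta+\sigma\delta+\tau\delta'$ with $\beta\in Q'$. Expand
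\begin{equation}\label{taylor}
X(\rho(\beta,\sigma,\tau))=\sum_{i,j\geq0}\frac{\sigma^i\tau^j}{i!\,j!}X_{ij}(\beta).
\end{equation}
As $Q$ is irreducible, the $X_{ij}(\beta)$ determine $X$ and span the same space as the $X(\alpha)$.

Some infinite dimensional modules will be needed on which only the coefficients are defined. A \emph{formal point} is an $\h$-valued power series $\alpha$ in finitely many variables, with $\alpha\cdot\alpha=2$ and constant term in $Q'$. It is uniquely of the form $\rho(\beta,\sigma,\tau)$, where $\beta,\sigma,\tau$ are power series and $\sigma,\tau$ have no constant term.

\begin{defn}
A formal module is a graded space $V=\bigoplus_{w\in\C}V[w]$ with operators $X_{ij}(\beta):V[w]\to V[w+i-j]$, for $\beta\in Q'$, such that $X_{ij}(\beta)u$ is polynomial in $\beta$ for each $u\in V$, and the series (\ref{taylor}) is even and satisfies (P3) on formal points.
\end{defn}
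The grading is called the \emph{weight}. If the weight spaces are finite dimensional, let $V^\vee=\bigoplus_w V[w]^*$, where $V[w]^*$ has weight $w$ and $X_{ij}(\beta)$ acts as the transpose of $X_{ji}(\beta)$. This is a formal module, because exchanging $\delta$ and $\delta'$ is an isometry of $\h$.

\section{Highest Vectors}
For $U\in\cP$ with $X\neq0$, let $d$ be the degree of $X$ and $T$ its leading form. Since $X$ is even, it has an even representative of degree $d$.

\begin{lem}\label{leading}
If $\lambda\in C$, $\beta\in Q$ and $\beta\cdot\lambda=0$, then
\[X(\beta)T(\lambda)=T(\lambda)X(\beta)=\tfrac12T(\lambda).\]
\end{lem}
\begin{proof}
Choose $\gamma\in Q$ orthogonal to $\lambda$, first with $\beta\cdot\gamma=0$ and then with $\beta\cdot\gamma=-1$. Apply (P2) and (P3) to $\beta$ and $\gamma+t\lambda$. The coefficients of $t^d$ give $[X(\beta),T(\lambda)]=0$ and $\{X(\beta),T(\lambda)\}=T(\lambda)$.
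\end{proof}

The next lemma shows that orthogonal covariance is automatic.

\begin{lem}\label{covariance}
Let $U\in\cP$, let $\mathcal{A}\subset\End(U)$ be the unital algebra generated by the $X(\alpha)$, and put $s_\alpha=\cos\left(\frac\pi2\left(X(\alpha)-\frac12\right)\right)\in\mathcal{A}$.
\begin{enumerate}
\item[(a)] Each $s_\alpha$ is invertible, and $s_\alpha X(\beta)=X(r_\alpha\beta)s_\alpha$ for all $\beta\in Q$. If $U$ is irreducible and $X\neq0$, then $s_\alpha^2=1$.
\item[(b)] There is a unique action of $\so(\h)$ on $U$ by elements of $\mathcal{A}$ such that $[N,X(\alpha)]=\partial_{N\alpha}X(\alpha)$. Conjugation by $s_\alpha$ sends the action of $N$ to that of $r_\alpha Nr_\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $\alpha\cdot\beta=-1$ and $B_\pm=X(\beta)\pm X(\alpha+\beta)$. By (P1) and (P3),
\[X(\alpha)B_\pm=B_\pm(\pm1-X(\alpha)).\]
The function $f(x)=\cos\left(\frac\pi2\left(x-\frac12\right)\right)$ satisfies $f(\pm1-x)=\pm f(x)$, so $s_\alpha B_\pm=\pm B_\pm s_\alpha$. Adding the two equations gives $s_\alpha X(\beta)=X(r_\alpha\beta)s_\alpha$. By (P3) and Lemma \ref{quadric}(a) this holds for all $\beta\in Q$.

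Suppose $U$ is irreducible and $X\neq0$. Then $s_\alpha^2$ is a scalar by Schur's Lemma. The form $T$ vanishes on only finitely many of the hypersurfaces $C\cap\alpha^\perp$ of $C$. For all other $\alpha$, Lemma \ref{leading} shows that $s_\alpha$ has eigenvalue $1$, so $s_\alpha^2=1$. By continuity $s_\alpha^2=1$ for every $\alpha$. If $X=0$ then $s_\alpha=1/\sqrt2$. Thus $s_\alpha$ is invertible on all composition factors of any module, and so on the module itself.

(b) Let $G$ be the algebraic group of pairs $(g,a)\in O(\h)\times\mathcal{A}^\times$ with $aX(\beta)a^{-1}=X(g\beta)$ for all $\beta$. It contains all $(r_\alpha,s_\alpha)$, so it maps onto $O(\h)$. The kernel is central in $G$. Hence the derived algebra of the Lie algebra of $G$ maps isomorphically onto $\so(\h)$. This gives the action and the statement about conjugation. Two such actions differ by central elements of $\mathcal{A}$, so they agree on $[\so(\h),\so(\h)]=\so(\h)$.
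\end{proof}

By uniqueness this action is inherited by subquotients. Since $[h,X_{ij}(\beta)]=(i-j)X_{ij}(\beta)$, the eigenspaces of $h$ make $U$ a formal module. The leading form is covariant as well, so $T(\delta)$ is nonzero and raises weights by $d$.

\begin{defn}
A nonzero vector $v$ of weight $m\in\Z_{\geq0}$ in a formal module is a highest vector if for all $\beta\in Q'$,
\begin{equation}\label{highest}
\begin{gathered}
X_{00}(\beta)v=\tfrac12v,\qquad X_{10}(\beta)v=0,\qquad X_{11}(\beta)v=-mv,\\
X_{00}(\beta)X_{01}(\beta)v=-\tfrac32X_{01}(\beta)v.
\end{gathered}
\end{equation}
\end{defn}

\begin{prop}\label{existence}
Let $U\in\cP$ with $X\neq0$. Every nonzero weight vector in the image of $T(\delta)$ is a highest vector.
\end{prop}
\begin{proof}
Write $T=T(\delta)$, let $v$ be such a vector, of weight $m$, and let $\beta\in Q'$. Lemma \ref{leading} for $\beta+\sigma\delta$ gives the first two equations of (\ref{highest}). It also gives $s_\beta T=T$.

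Suppose $N\delta=0$ and $r_\beta Nr_\beta=-N$. Then $NT=TN$, while $s_\beta NT=-NT$ and $s_\beta TN=TN$. So $NT=0$. This applies to $N^+_\beta$, and to $\beta\wedge\gamma$ for $\gamma\in\h'$ orthogonal to $\beta$. Thus $v$ is a highest weight vector for $\so(\h)$ of weight $(m,0,\dots,0)$, and $m\in\Z_{\geq0}$.

By (P3),
\[\{X(\beta-t^{-1}\delta'),X(t\delta+t^{-1}\delta')\}=X(\beta+t\delta).\]
Here $X(t\delta+t^{-1}\delta')$ equals $t^dT$ plus terms of degree at most $d-2$ in $t$. Since $N^-_\beta\delta=-\beta$, the coefficient of $t^{d-1}$ gives
\[\{X_{01}(\beta),T\}=-(\partial_\beta T)(\delta)=[N^-_\beta,T].\]
Both $N^-_\beta$ and $X_{01}(\beta)=\frac12[N^-_\beta,X(\beta)]$ anticommute with $s_\beta$. Multiplying on the left by $\frac12(1-s_\beta)$ therefore leaves $X_{01}(\beta)T=N^-_\beta T$. Hence
\[N^-_\beta v=X_{01}(\beta)v=\tfrac12\left(\tfrac12-X(\beta)\right)N^-_\beta v,\]
which yields the last equation of (\ref{highest}).

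Finally $N^+_\beta(\beta+\tau\delta')=2\delta-\tau\beta$ is twice the derivative of $\rho$ in $\sigma$ at $\sigma=0$. So $[N^+_\beta,X_{01}(\beta)]=2X_{11}(\beta)$, and $2X_{11}(\beta)v=N^+_\beta N^-_\beta v=-2mv$.
\end{proof}

For the rest of this section let $V$ be a formal module generated by a highest vector $v$ of weight $m$. For $a=(i,j)$ write $X_a=X_{ij}$ and $|a|=i+j$. Let $V^{\leq k}$ be the span of the vectors $X_{a_1}(\beta_1)\cdots X_{a_r}(\beta_r)v$ with $|a_1|+\dots+|a_r|\leq k$. The associated graded space $\gr V$ has the same weight multiplicities as $V$. Let $x_a(\beta)$ be the operator of degree $|a|$ on $\gr V$ induced by $X_a(\beta)$.

\begin{lem}\label{contraction}
For $\beta,\gamma\in Q'$ one has $x_a(-\beta)=(-1)^{|a|}x_a(\beta)$, and
\begin{equation}\label{jet}
\{x_a(\beta),x_b(\gamma)\}=x_{a+b}(\beta+\gamma)\quad\text{if }\beta\cdot\gamma=-1.
\end{equation}
\end{lem}
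\begin{proof}
The first claim holds because $X$ is even. For the second let $\sigma,\tau,\sigma',\tau'$ be formal variables, and write $O(2)$ for terms of order at least two in them. The equation $\rho(\beta,\sigma,\tau)\cdot\rho(\tilde\gamma,\sigma',\tau')=-1$ prescribes a value $-1+O(2)$ for $\beta\cdot\tilde\gamma$. The function $\eta\mapsto\beta\cdot\eta$ on $Q'$ has nonzero differential at $\gamma$, so there is a power series solution $\tilde\gamma=\gamma+O(2)$ in $Q'$. The sum of the two formal points is $\rho(\tilde\eta,\sigma+\sigma',\tau+\tau')$ with $\tilde\eta=\beta+\gamma+O(2)$.

Comparing coefficients in (P3) expresses $\{X_a(\beta),X_b(\gamma)\}-X_{a+b}(\beta+\gamma)$ through the operators $X_c$ and their derivatives along $Q'$. In each term the degrees $|c|$ add up to at most $|a|+|b|-2$. A derivative of $X_c$ maps $V^{\leq k}$ into $V^{\leq k+|c|}$, so these terms disappear in $\gr V$.
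\end{proof}

For odd $|a|$ put $H_a(\beta)=\frac12[x_a(\beta),x_0(\beta)]$. From now on an integer index $j$ stands for $(0,j)$, and $p=(1,0)$.

\begin{lem}\label{heisenberg}
Let $\beta,\gamma\in Q'$.
\begin{enumerate}
\item[(a)] $[H_a(\beta),x_b(\gamma)]=(\beta\cdot\gamma)x_{a+b}(\gamma)$.
\item[(b)] $H_a(\beta)$ is linear in $\beta$.
\item[(c)] $[H_a(\beta),H_b(\gamma)]=(\beta\cdot\gamma)K_{a,b}$, where $K_{a,b}$ is independent of $\beta,\gamma$ and commutes with all $x_c(\eta)$. Moreover $K_{j,l}=0$ for odd integers $j,l$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For $\beta\cdot\gamma=-1$, Lemma \ref{contraction} gives
\begin{align*}
2[H_a(\beta),x_b(\gamma)]&=\{x_a(\beta),\{x_0(\beta),x_b(\gamma)\}\}-\{x_0(\beta),\{x_a(\beta),x_b(\gamma)\}\}\\
&=-2x_{a+b}(\gamma).
\end{align*}
By (\ref{jet}), the set of $\gamma$ for which (a) holds for all $b$ satisfies the hypotheses of Lemma \ref{quadric}(a).

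(b) Let $\beta_1,\beta_2,\beta_3\in Q'$ have sum zero, and put $\kappa_i(a,b)=[x_a(-\beta_i),x_b(\beta_i)]$. The cyclic sum of $[\{A_1,A_2\},A_3]$ vanishes for any three operators. For $x_a(\beta_1)$, $x_b(\beta_2)$ and $x_c(\beta_3)$ this reads
\begin{equation}\label{cyclic}
\kappa_1(b+c,a)+\kappa_2(c+a,b)+\kappa_3(a+b,c)=0.
\end{equation}
Taking $a=b=0$ and $|c|$ odd gives $\sum_iH_c(\beta_i)=0$. As $H_c(-\beta)=-H_c(\beta)$, Lemma \ref{quadric}(b) applies to $H_c(\beta)u$ for each $u\in\gr V$.

(c) By (a),
\[[H_a(\beta),H_b(\gamma)]=\tfrac12(\beta\cdot\gamma)\big([x_{a+b}(\gamma),x_0(\gamma)]+[x_b(\gamma),x_a(\gamma)]\big).\]
By symmetry the left side is also $\beta\cdot\gamma$ times a function of $\beta$ alone, so the last factor is constant. It commutes with all $x_c(\eta)$ by (a) and the Jacobi identity.

It remains to show that $\kappa_i(a,b)=0$ for integers $a,b$ with a fixed even sum $e>0$. On such pairs $\kappa_i$ is antisymmetric. Equation (\ref{cyclic}) with $a=b=0$, for all orderings of the $\beta_i$, gives $\kappa_i(e,0)=0$. With $b=0$ it then shows that $\kappa_i$ is independent of $i$. Put $f(a)=\kappa_i(e-a,a)$. Now (\ref{cyclic}) says $f(a+b)=f(a)+f(b)$ for $a+b\leq e$. Since $f(e)=0$, it follows that $f=0$.
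\end{proof}

The operators $H_l(\beta)$ with $l=1,3,5,\dots$ commute, so one may define
\[E(\beta,z)=\sum_{j\geq0}E_j(\beta)z^j=\exp\Big(\sum_{l\text{ odd}}\frac2lH_l(\beta)z^l\Big).\]
The image of $v$ in $\gr V$ is again denoted by $v$.

\begin{lem}\label{exponential}
For all $j\geq0$ and $\beta\in Q'$, $x_j(\beta)v=\frac12E_j(\beta)v$.
\end{lem}
\begin{proof}
Let $y_j(\beta)=x_j(\beta)v-\frac12E_j(\beta)v$. By (\ref{highest}), $y_0=0$ and $H_1(\beta)v=x_1(\beta)v$, so $y_1=0$. Let $j\geq2$ and assume that $y_i=0$ for $i<j$. Lemma \ref{heisenberg}(a) gives
\[x_i(\beta)E_k(\gamma)=\sum_{s=0}^kc_sE_{k-s}(\gamma)x_{i+s}(\beta),\quad\text{where}\quad\sum_{s\geq0}c_sz^s=\Big(\frac{1-z}{1+z}\Big)^{\beta\cdot\gamma}.\]
Hence for $i+k=j$,
\begin{equation}\label{product}
x_i(\beta)x_k(\gamma)v=\tfrac14\sum_{s=0}^kc_sE_{k-s}(\gamma)E_{i+s}(\beta)v+\tfrac12c_ky_j(\beta)+x_i(\beta)y_k(\gamma).
\end{equation}

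First let $\beta\cdot\gamma=-1$, so that $c_0=1$ and $c_s=2$ for $s>0$. Add to (\ref{product}) the same formula for $x_k(\gamma)x_i(\beta)v$. The two sums combine to
\[\tfrac12\sum_{s=0}^jE_s(\beta)E_{j-s}(\gamma)v=\tfrac12E_j(\beta+\gamma)v.\]
By (\ref{jet}), the cases $i=1$ and $i=0$ now give
\begin{align*}
y_j(\beta+\gamma)&=y_j(\beta)+y_j(\gamma),\\
y_j(\beta+\gamma)&=y_j(\beta)+\tfrac12y_j(\gamma)+x_0(\beta)y_j(\gamma).
\end{align*}
By the first equation and Lemma \ref{quadric}(b), $y_j$ is linear. For even $j$ it is also an even function, so it vanishes.

Let $j$ be odd. The two equations show that $x_0(\beta)y_j(\gamma)=\frac12y_j(\gamma)$ when $\beta\cdot\gamma=-1$. Such $\gamma$ span $\h'$, so this holds for all $\gamma$. Now use (\ref{product}) with $i=0$ and $\gamma=\beta$, where $c_s=4s(-1)^s$ for $s>0$. The sum $\sum_ss(-1)^sE_{j-s}(\beta)E_s(\beta)$ is the coefficient of $z^j$ in $E(\beta,z)\,z\frac{d}{dz}E(\beta,-z)$, which is $-2H_j(\beta)$. Therefore
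\[x_0(\beta)x_j(\beta)v=\tfrac12x_j(\beta)v-2H_j(\beta)v-2j\,y_j(\beta).\]
The definition of $H_j(\beta)$ gives the same equation without its last term. So $y_j=0$.
\end{proof}

Define integers $\chi_j$ by
\[\sum_{j\geq0}\chi_jq^j=\prod_{k\geq1}\frac{1}{(1-q^{2k-1})^{n-2}(1-q^{2k})}.\]

\begin{prop}\label{bound}
Let $V$ be a formal module generated by a highest vector of weight $m$. Then $V=\bigoplus_{j\geq0}V[m-j]$ and $\dim V[m-j]\leq\chi_j$.
\end{prop}
\begin{proof}
Let $V'\subset\gr V$ be obtained by applying to $v$ all polynomials in the commuting operators $H_l(\beta)$, for odd $l\geq1$, and $K_{p,l}$, for odd $l\geq3$. These operators have weights $-l$ and $1-l$. By Lemma \ref{heisenberg}(b) the space $V'$ satisfies the stated bound, so it is enough to show that $V'=\gr V$.

By Lemmas \ref{heisenberg} and \ref{exponential}, $V'$ is invariant under $x_j(\beta)$ for all integers $j\geq0$. By (\ref{highest}), $H_p(\beta)v=0$. Also $x_{(1,1)}(\beta)v=0$, because $X_{11}(\beta)v\in V^{\leq0}$. Hence
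\[2K_{p,1}v=H_p(\beta)H_1(\beta)v=H_p(\beta)x_1(\beta)v=2x_{(1,1)}(\beta)v=0.\]
Lemma \ref{heisenberg}(c) now shows that $V'$ is invariant under $H_p(\beta)$. Since $[H_p(\beta),x_b(\beta)]=2x_{p+b}(\beta)$, it is invariant under every $x_a(\beta)$. These operators generate $\gr V$ from $v$.
\end{proof}

\section{Fock Modules}
Let $\F$ be the symmetric algebra of $\h(-1)\oplus\h(-3)\oplus\h(-5)\oplus\cdots$, where each $\h(-r)$ is a copy of $\h$. Give $\h(-r)$ \emph{level} $r$, and let $\F_m$ be the component of level $m$. For odd $r>0$ and $\alpha\in\h$, let $\alpha(-r)$ act by multiplication, and let $\alpha(r)$ be the derivation that sends $\gamma(-r)$ to $\frac r2\alpha\cdot\gamma$ and kills the other copies of $\h$. With $e_1,\dots,e_n$ an orthonormal basis of $\h$, and $r,s$ running over positive odd integers, put
\begin{gather*}
Y(\alpha,z)=\exp\Big(\sum_r\frac2r\alpha(-r)z^r\Big)\exp\Big(-\sum_r\frac2r\alpha(r)z^{-r}\Big),\\
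\ell_k=\frac12\sum_{i}\sum_{r+s=2k}e_i(-r)e_i(-s),\qquad L_{-k}=\ell_k+\sum_i\sum_re_i(-r-2k)e_i(r),
\end{gather*}
for $k\geq1$. The following facts are standard (see \cite{FLM}). The Virasoro operators $L_{-k}$ span a Lie algebra $\mathfrak{l}$, and for $\alpha,\beta\in Q$,
\begin{gather}
[L_{-k},Y(\alpha,z)]=\tfrac12z\tfrac{d}{dz}\big(z^{-2k}Y(\alpha,z)\big),\label{primary}\\
Y(\alpha,z)Y(\beta,w)=\Big(\frac{1-w/z}{1+w/z}\Big)^{\alpha\cdot\beta}\,{:}Y(\alpha,z)Y(\beta,w){:}\,.\label{ope}
\end{gather}
Here the fraction is expanded in powers of $w/z$, and the colons place all derivations on the right. Write $\CT$ for the constant term in $z$, and define
\[X(\alpha)=\tfrac12\CT Y(\alpha,z),\qquad\F/\mathfrak{l}\F=\bigoplus_{m\geq0}U_m.\]
The operators $X(\alpha)$ preserve the level, and by (\ref{primary}) they act on each $U_m$. Summing over all odd integers $r$, let $J_\beta(z)=\sum\beta(-r)z^r$ and $\phi_\lambda(z)=\sum\frac2r\lambda(-r)z^r$.

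\begin{lem}\label{fock}
Each $\F_m$ is a completely reducible module in $\cP$. For $\beta\in Q'$,
\begin{equation}\label{photon}
\begin{aligned}
\tfrac12[X_{j0}(\beta),X_{00}(\beta)]&=\CT J_\beta(z)\phi_\delta(z)^j,\\
\tfrac12[X_{0j}(\beta),X_{00}(\beta)]&=\CT J_\beta(z)\phi_{\delta'}(z)^j.
\end{aligned}
\end{equation}
For $j=1$ these are the natural actions of $N^+_\beta$ and $N^-_\beta$ on $\F$.
\end{lem}
\begin{proof}
On $\F_m$ the map $X$ is polynomial, and it is even since $Y(-\alpha,z)=Y(\alpha,-z)$. Property (P2) is immediate from (\ref{ope}). For $\alpha\cdot\beta=-1$, the scalar factors in (\ref{ope}) for the two orders add up to $2\sum_{k\in\Z}(w/z)^k$. The normally ordered product equals $Y(\alpha+\beta,z)$ at $w=z$, and (P3) follows.

Give $\F$ the positive definite Hermitian form in which $e_i(r)$ is adjoint to $e_i(-r)$. Then $X(\alpha)$ is self-adjoint for $\alpha\in Q$ in the real span of the $e_i$. These points are Zariski dense in $Q$, so $\F_m$ is completely reducible.

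Let $\lambda\in C$ be orthogonal to $\beta$. For $\alpha=\beta+\lambda$ the two scalar factors differ by $\sum_{k\in\Z}4k(-w/z)^k$. If $F(z,w)$ is the normally ordered product, this gives
\[[X(\beta+\lambda),X(\beta)]=-\CT\,(w\partial_wF)(z,-z)=2\CT J_\beta(z)e^{\phi_\lambda(z)}.\]
Taking $\lambda=\sigma\delta$ and $\lambda=\tau\delta'$ yields (\ref{photon}). For $j=1$ the right sides are derivations of $\F$, and they act on each $\h(-r)$ as $N^\pm_\beta$.
\end{proof}

Let $\xi=\delta(-1)$ and $\widehat\F=\F[\xi^{-1}]$. In $X(\rho(\beta,\sigma,\tau))$ the variable $\xi$ is differentiated only by $\tau\delta'(1)$. So $X_{ij}(\beta)$ has order at most $j$ in $\partial/\partial\xi$, and it extends to $\widehat\F$, as does $L_{-k}$. Any product of these operators and their derivatives in $\beta$ sends $\xi^au$, for $u\in\F$, to $\xi^a$ times a polynomial in $a$. Hence every identity among them that holds on $\F$ holds on $\widehat\F$. It follows that the level components of
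\[\widehat\F/\mathfrak{l}\widehat\F=\bigoplus_{m\in\Z}\widehat U_m\]
are formal modules, with weights given by the natural action of $h$. Their submodules are invariant under $N^\pm_\beta$ by Lemma \ref{fock}, hence under $h$, and so they are graded.

\begin{lem}\label{localized}
The weights of $\widehat U_m$ are $m-j$ for $j\geq0$, and $\dim\widehat U_m[m-j]=\chi_j$. Every nonzero submodule of $\widehat U_m$ contains $\xi^m$.
\end{lem}
\begin{proof}
Let $\mathcal{B}\subset\widehat\F$ be the subalgebra generated by $\xi^{\pm1}$, the $\delta(-r)$ with $r\geq3$, and all $\h'(-r)$. The element $\ell_k$ is $\xi\,\delta'(1-2k)$ plus terms not involving any $\delta'(-r)$ with $r\geq2k-1$. So $\widehat\F$ is the polynomial ring $\mathcal{B}[\ell_1,\ell_2,\dots]$.

Filter $\widehat\F$ by polynomial degree. Its components of fixed level and weight are finite dimensional, and the top degree part of $L_{-k}$ is multiplication by $\ell_k$. Therefore the ordered monomials $L_{-k_1}\cdots L_{-k_s}b$, with $b$ a monomial in $\mathcal{B}$, form a basis compatible with the filtration. Those with $s\geq1$ span $\mathfrak{l}\widehat\F$. Hence
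\begin{equation}\label{gauge}
\widehat\F=\mathcal{B}\oplus\mathfrak{l}\widehat\F,\qquad\gr(\widehat\F/\mathfrak{l}\widehat\F)=\widehat\F/(\ell_1,\ell_2,\dots).
\end{equation}
Level minus weight equals $r$ on $\h'(-r)$ and $r-1$ on $\delta(-r)$. This gives the multiplicities.

Let $u\in\mathcal{B}$ represent a nonzero vector of maximal weight in a submodule. For odd $j$ the operator $P_j(\beta)=\CT J_\beta(z)\phi_\delta(z)^j$ has weight $j$, and it preserves the submodule by (\ref{photon}). The derivations $\delta(r)$ with $r>0$ vanish on $\mathcal{B}$, so there
\[P_j(\beta)=(2\xi)^j\beta(j)+\sum_{r>j}b_{jr}\beta(r),\qquad b_{jr}\in\mathcal{B}.\]
By descending induction, an element of $\mathcal{B}$ killed by all $P_j(\beta)$ with $j\geq j_0$ is killed by all $\beta(r)$ with $r\geq j_0$. Applied to $u$ with $j_0=1$, this shows that $u$ involves only the variables $\delta(-r)$. Then
\[N^-_\beta u=-\sum_r\beta(-r)\frac{\partial u}{\partial\delta(-r)}\]
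lies in $\mathcal{B}$, and by maximality of the weight it is killed by $P_j(\beta)$ for $j\geq3$. So $\partial u/\partial\delta(-r)=0$ for $r\geq3$, and $u$ is a multiple of $\xi^m$.
\end{proof}

\begin{lem}\label{poles}
For $m\geq0$ the natural map $U_m\to\widehat U_m$ is injective, and its image contains every finite dimensional submodule of $\widehat U_m$. Moreover
\begin{equation}\label{dimension}
\sum_{m\geq0}(\dim U_m)q^m=\prod_{k\geq1}\frac{1-q^{2k}}{(1-q^{2k-1})^n}.
\end{equation}
\end{lem}
\begin{proof}
Fix $\beta\in Q'$, and null vectors $\epsilon,\epsilon'\in\h'$ orthogonal to $\beta$ with $\epsilon\cdot\epsilon'=1$. Fix $s$, and work in the polynomial ring on the variables of level less than $2s$. Set to zero all $\eta(-r)$ with $\eta\perp\epsilon,\epsilon'$. Then $\ell_1,\dots,\ell_s$ become the first $s$ coefficients of a product of two generic power series. Their zero set is a union of linear spaces of codimension $s$. So $\ell_1,\dots,\ell_s$ and a basis of the variables set to zero form a homogeneous regular sequence. In particular $\ell_1,\dots,\ell_s,\xi,\beta(-1)$ is a regular sequence in $\F$ for every $s$.

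Let $R=\F/(\ell_1,\ell_2,\dots)$. It follows that the Hilbert series of $R$ is the right side of (\ref{dimension}), that $\xi$ is not a zero divisor in $R$, and that $\beta(-1)$ is not a zero divisor in $R/\xi R$. By (\ref{gauge}) there are maps
\[R\longrightarrow\gr(\F/\mathfrak{l}\F)\longrightarrow\gr(\widehat\F/\mathfrak{l}\widehat\F)=R[\xi^{-1}].\]
The first is surjective and the composition is injective. So $\gr(\F/\mathfrak{l}\F)=R$, which proves (\ref{dimension}) and injectivity. It also identifies $\gr(\widehat U_m/U_m)$ with the level $m$ part of $R[\xi^{-1}]/R$.

For $a\in R\setminus\xi R$ and $k\geq1$, the element
\[N^-_\beta(a\xi^{-k})=\big(k\beta(-1)a+\xi N^-_\beta a\big)\xi^{-k-1}\]
does not lie in $R$. Thus $N^-_\beta$ is injective on $R[\xi^{-1}]/R$, and hence on $\widehat U_m/U_m$. But it lowers weights, so it is nilpotent on any finite dimensional submodule of $\widehat U_m$. Such a submodule therefore lies in $U_m$.
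\end{proof}

\begin{prop}\label{irreducible}
For $m\geq0$ the module $U_m$ is irreducible and has degree $2m$.
\end{prop}
\begin{proof}
It is completely reducible by Lemma \ref{fock}. By Lemmas \ref{localized} and \ref{poles}, all of its nonzero submodules contain the nonzero vector $\xi^m$, so it is irreducible. On $\F_m$ the top degree term of $X(\alpha)$ is a nonzero multiple of $\alpha(-1)^m\alpha(1)^m$. At $\alpha=\delta$ it sends $\delta'(-1)^m$ to a nonzero multiple of $\xi^m$. So the degree on $U_m$ is $2m$.
\end{proof}

\section{Classification}
The upper bound of Section 3 can now be compared with the modules of Section 4.

\begin{prop}\label{cyclicmodules}
A module $M\in\cP$ generated by a highest vector of weight $m$ is isomorphic to $U_m$.
\end{prop}
\begin{proof}
On $\F$ one has $X(\alpha)=\frac12-2\alpha(-1)\alpha(1)+\cdots$, where the derivations in each omitted term lower the level by at least two. So for $\beta\in Q'$ and $\gamma\in\h'$ the following hold in $\widehat U_m$:
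\begin{gather*}
X_{00}(\beta)\xi^m=\tfrac12\xi^m,\qquad X_{11}(\beta)\xi^m=-m\xi^m,\\
X_{01}(\beta)\xi^m=-m\beta(-1)\xi^{m-1},\qquad X_{10}(\beta)\gamma(-1)\xi^{m-1}=-(\beta\cdot\gamma)\xi^m,\\
X_{00}(\beta)\gamma(-1)\xi^{m-1}=\big(\tfrac12\gamma(-1)-(\beta\cdot\gamma)\beta(-1)\big)\xi^{m-1}.
\end{gather*}
These formulas show that $\xi^m\in U_m$ and the dual vector $v^\vee\in\widehat U_m^\vee[m]$ are highest vectors. By Lemma \ref{localized}, $v^\vee$ generates $\widehat U_m^\vee$.

Let $v$ be the given highest vector of $M$. Then $(v,v^\vee)$ is a highest vector in $M\oplus\widehat U_m^\vee$. The submodule that it generates projects onto both summands. By Proposition \ref{bound} and Lemma \ref{localized}, the projection onto $\widehat U_m^\vee$ is an isomorphism. So $M$ is a quotient of $\widehat U_m^\vee$, and $M^\vee$ is a nonzero finite dimensional submodule of $\widehat U_m$. By Lemma \ref{poles} and Proposition \ref{irreducible} this submodule is $U_m$. Thus $M\cong U_m^\vee$. The same argument applies to $M=U_m$, so $U_m^\vee\cong U_m$.
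\end{proof}

\begin{thm}\label{classification}
Let $n\geq6$.
\begin{enumerate}
\item[(a)] The irreducible modules in $\cP$ are the one dimensional module with $X=0$ and the modules $U_m$ for $m\geq0$, with action $X(\alpha)=\frac12\CT Y(\alpha,z)$. The module $U_m$ has degree $2m$, and its dimension is given by (\ref{dimension}).
\item[(b)] Every module in $\cP$ is completely reducible.
\end{enumerate}
\end{thm}
\begin{proof}
(a) An irreducible module with $X\neq0$ contains a highest vector by Proposition \ref{existence}, so it is some $U_m$ by Proposition \ref{cyclicmodules}. The remaining claims are Proposition \ref{irreducible} and Lemma \ref{poles}.

(b) Use induction on $\dim U$. One may assume that $X\neq0$. Let $d$ be its degree and $T=T(\delta)$. A composition factor $U_k$ has degree $2k\leq d$ and weights between $-k$ and $k$, while a factor with $X=0$ has weight $0$. So the weights of $U$ lie between $-m$ and $m$, where $m=d/2$. As $T$ raises weights by $d$, its image lies in $U[m]$. By Propositions \ref{existence} and \ref{cyclicmodules}, every nonzero vector in this image generates a submodule isomorphic to $U_m$.

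Let $M$ be such a submodule. It has degree $d$, so $T$ is nonzero on $M$. Choose $f\in U^*$ such that $f\circ T$ does not vanish on $M$. The previous paragraph applies to $U^*$, whose leading form is the transpose of that of $U$. So $f\circ T$ generates an irreducible submodule of $U^*$. The annihilator of this submodule is a maximal submodule of $U$ that does not contain $M$. It is therefore a complement to $M$, and it is completely reducible by induction.
\end{proof}

Together with Lemma \ref{roots} this proves the theorem in the introduction.

\section{Irreducible Spin Modules}
Let $(a_{ij})$ be as in Lemma \ref{roots}. By Berman's theorem \cite{Be}, $\mathfrak{k}$ has generators $k_1,\dots,k_n$ with defining relations $[k_i,k_j]=0$ for $a_{ij}=0$ and $[k_i,[k_i,k_j]]=-k_j$ for $a_{ij}=-1$. Let $S$ be an irreducible complex module for the algebra with generators $\Gamma_i$ and relations $\Gamma_i^2=-1$ and $\Gamma_i\Gamma_j=(-1)^{a_{ij}}\Gamma_j\Gamma_i$. For $U\in\cP$, properties (P1)--(P3) show that $k_i\mapsto X(\alpha_i)\otimes\Gamma_i$ is a representation of $\mathfrak{k}$ on $U\otimes S$. This is the construction of \cite{KN1}, and $U\otimes S$ will be called a \emph{polynomial spin module}.

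\begin{thm}
Let $(a_{ij})$ be as in Lemma \ref{roots}.
\begin{enumerate}
\item[(a)] The $\mathfrak{k}$-modules $U_m\otimes S$ are irreducible and pairwise non-isomorphic. Every polynomial spin module is a direct sum of such modules and trivial modules.
\item[(b)] For $m\geq4$, neither $\Sym^m\h$ nor its traceless part carries an irreducible $\so(\h)$-covariant polynomial solution of (\ref{KN}).
\end{enumerate}
\end{thm}
\begin{proof}
(a) On $U_m$ all the $X(\alpha)$ are conjugate by Lemma \ref{covariance}, and they are diagonalizable by the proof of Lemma \ref{fock}. Since $s_\alpha^2=1$, their eigenvalues lie in $\frac12+2\Z$. Hence $\exp(\pi k_i)$ acts as $1\otimes\Gamma_i$. So $\mathfrak{k}$-submodules and $\mathfrak{k}$-homomorphisms respect the operators $1\otimes\Gamma_i$, and then also $X(\alpha_i)\otimes1$ and $s_{\alpha_i}\otimes1$. By Lemma \ref{covariance}(a) they respect $X(\alpha)\otimes1$ for all real roots, and by density for all $\alpha\in Q$. They therefore come from submodules and homomorphisms in $\cP$, and Theorem \ref{classification} applies.

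(b) On an irreducible module, any $\so(\h)$-action for which $X$ is covariant differs from that of Lemma \ref{covariance} by scalars, and so equals it. Comparing the largest weights of $h$, such a solution would be isomorphic to $U_m$ as an $\so(\h)$-module.

For $m\geq4$ the summand $\Sym^{m-3}\h(-1)\otimes\h(-3)$ of $\F_m$ contains the irreducible $\so(\h)$-module of highest weight $(m-3,1,0,\dots,0)$. This module occurs neither in a symmetric power of $\h$ nor in tensors of rank at most $m-4$. So it does not occur in $\F_{m-2k}$ for $k\geq1$. As the $L_{-k}$ commute with $\so(\h)$, it survives in $U_m$. Thus $U_m$ does not embed in $\Sym^m\h$.
\end{proof}

For $E_{10}$ one has $\dim S=32$, and (\ref{dimension}) gives
\[\dim(U_m\otimes S)=32,\ 320,\ 1728,\ 7040,\ 24288,\ 74304,\ \dots\]
The four known solutions have degrees $0,2,4,6$ and dimensions $1,10,54,220$ (see \cite{KN2}). By Theorem \ref{classification} they are $U_0,U_1,U_2$ and $U_3$.

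\begin{thebibliography}{KNV}
\bibitem[BH]{BH} Y.~Benoist and P.~de la Harpe, \emph{Adh\'erence de Zariski des groupes de Coxeter}, Compos. Math. 140 (2004), 1357--1366.
\bibitem[Be]{Be} S.~Berman, \emph{On generators and relations for certain involutory subalgebras of Kac--Moody Lie algebras}, Comm. Algebra 17 (1989), 3165--3185.
\bibitem[B]{B} Y.~Billig, \emph{Jet modules}, Canad. J. Math. 59 (2007), 712--729.
\bibitem[BT]{BT} Y.~Billig and J.~Talboom, \emph{Classification of category $\mathcal{J}$ modules for divergence zero vector fields on a torus}, J. Algebra 500 (2018), 498--516.
\bibitem[Br]{Br} R.~C.~Brower, \emph{Spectrum-generating algebra and no-ghost theorem for the dual model}, Phys. Rev. D 6 (1972), 1655--1662.
\bibitem[BHP]{BHP} S.~de Buyl, M.~Henneaux and L.~Paulot, \emph{Extended $E_8$ invariance of 11-dimensional supergravity}, JHEP 02 (2006), 056.
\bibitem[DKN]{DKN} T.~Damour, A.~Kleinschmidt and H.~Nicolai, \emph{Hidden symmetries and the fermionic sector of eleven-dimensional supergravity}, Phys. Lett. B 634 (2006), 319--324.
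\bibitem[DDF]{DDF} E.~Del Giudice, P.~Di Vecchia and S.~Fubini, \emph{General properties of the dual resonance model}, Ann. Physics 70 (1972), 378--398.
\bibitem[FLM]{FLM} I.~Frenkel, J.~Lepowsky and A.~Meurman, \emph{Vertex Operator Algebras and the Monster}, Academic Press, 1988.
\bibitem[HKL]{HKL} G.~Hainke, R.~K\"ohl and P.~Levy, \emph{Generalized spin representations}, M\"unster J. Math. 8 (2015), 181--210.
\bibitem[KN1]{KN1} A.~Kleinschmidt and H.~Nicolai, \emph{On higher spin realizations of $K(E_{10})$}, JHEP 08 (2013), 041.
\bibitem[KN2]{KN2} A.~Kleinschmidt and H.~Nicolai, \emph{Higher spin representations of $K(E_{10})$}, arXiv:1602.04116.
\bibitem[KNV]{KNV} A.~Kleinschmidt, H.~Nicolai and A.~Vigan\`o, \emph{On spinorial representations of involutory subalgebras of Kac--Moody algebras}, arXiv:1811.11659.
\bibitem[LK1]{LK1} R.~Lautenbacher and R.~K\"ohl, \emph{Extending generalized spin representations}, J. Lie Theory 28 (2018), 915--940.
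\bibitem[LK2]{LK2} R.~Lautenbacher and R.~K\"ohl, \emph{Higher spin representations of maximal compact subalgebras of simply laced Kac--Moody algebras}, M\"unster J. Math. 18 (2025), 39--83.
\bibitem[LW]{LW} J.~Lepowsky and R.~L.~Wilson, \emph{Construction of the affine Lie algebra $A_1^{(1)}$}, Comm. Math. Phys. 62 (1978), 43--53.
\end{thebibliography}
\end{document}
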